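\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\vv}{\mathfrak v}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[Permutation modules of symmetric spaces]{Permutation modules of symmetric spaces and the discrete Pompeiu problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=G/K$ be an irreducible Riemannian symmetric space of noncompact type which is not a complex hyperbolic space. We show that the permutation module $\F[X]$ has exactly one nonzero proper submodule when the field $\F$ has positive characteristic. In characteristic zero, unipotent elements act unipotently on every proper quotient. It follows that a finite subset of $X$ fails the discrete Pompeiu property if and only if this is detected by a finite-dimensional representation of the abstract group $G$.
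\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected noncompact simple Lie group with trivial center, $K$ a maximal compact subgroup and $X=G/K$. For a field $\F$, let $\F[X]$ be the $\F G$-module with basis $X$, and let $\F[X]^0$ be the submodule of elements with coefficient sum zero. No continuity or measurability is assumed of representations of $G$ or of functions on $X$. Given distinct points $x_1,\dots,x_r\in X$ and nonzero complex numbers $c_1,\dots,c_r$, consider the equation
\begin{equation}\label{pomp}
\sum_{i=1}^r c_if(gx_i)=0\quad\text{for all } g\in G
\end{equation}
for a function $f:X\to\C$. The discrete Pompeiu problem asks when (\ref{pomp}) forces $f=0$. If it does so for $c_1=\dots=c_r=1$, the set $\{x_1,\dots,x_r\}$ is said to have the discrete Pompeiu property. The solutions of (\ref{pomp}) are the linear forms on the quotient of $\C[X]$ by the submodule generated by $\sum c_ix_i$. So the problem concerns the proper quotients of the permutation module.

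For the rigid motions of the Euclidean plane, the property was proved for squares in \cite{KKS} and for parallelograms in \cite{KLV}. Kiss and Laczkovich \cite{KL} then showed that in a Euclidean space of dimension at least two, (\ref{pomp}) has only the zero solution whenever $\sum c_i\ne0$. Their proof starts from the transitive abelian group of translations, which has no counterpart on $X$. The Pompeiu problem on symmetric spaces was studied by Berenstein and Zalcman \cite{BZ}, by analytic methods which do not apply to arbitrary functions. On the algebraic side, Putman and Snowden \cite{PS} proved that the Steinberg module of a reductive group over an infinite field is irreducible. That module comes from a homogeneous space with parabolic stabilizers. Here we treat the case of a maximal compact stabilizer and prove the following result.

\begin{theorem}\label{main}
Suppose that the Lie algebra of $G$ is not $\mathfrak{su}(n,1)$ for any $n\geq1$.

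\noindent$(a)$ If $\operatorname{char}\F>0$, then the only submodules of $\F[X]$ are $0$, $\F[X]^0$ and $\F[X]$. In particular, $\F[X]^0$ is irreducible.

\noindent$(b)$ Let $\operatorname{char}\F=0$ and let $M$ be a nonzero proper quotient of $\F[X]$. There is an integer $d$ such that $(u-1)^dM=0$ for every unipotent $u\in G$. Moreover, $M$ has a nonzero $\F G$-homomorphism to a finite-dimensional representation of $G$ over an extension field of $\F$.
\end{theorem}

\begin{corollary}\label{cor}
Let $G$ be as in Theorem \ref{main}. Every bounded solution of $(\ref{pomp})$ is constant. The equation has a nonzero solution if and only if it has a nonzero solution whose translates span a finite-dimensional space.
\end{corollary}

Discontinuous finite-dimensional representations cannot be left out of this criterion. They show that four collinear points of a real hyperbolic space can fail the discrete Pompeiu property (Example \ref{ex1}), so the theorem of \cite{KL} does not carry over as it stands. On the other hand, every nonempty finite subset of the $SL_n(\Q)$-orbit of the base point in $SL_n(\R)/SO_n$, $n\geq3$, has the property (Example \ref{ex2}). We do not know whether Theorem \ref{main} holds for the complex hyperbolic spaces, which include the real hyperbolic plane.

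Section 2 fixes the notation and recalls some standard facts. In Section 3 we study the additive subgroups of $\C$ whose multiples cover the unit circle. Section 4 contains the main step: every proper quotient of $\F[X]$ is a torsion module for the highest root group. Section 5 combines these results to prove Theorem \ref{main} and gives the examples.

\section{Preliminaries}

Let $G=NAK$ be an Iwasawa decomposition and let $o=K\in X$. The group $B=NA$ acts simply transitively on $X$. Let $K_0$ be the centralizer of $A$ in $K$ and $\bar N$ the group opposite to $N$. We write $\Phi$ for the restricted root system, $\Delta$ for the set of simple roots, $\g_\beta$ for the root spaces and $a^\beta$ for the scalar by which $a\in A$ acts on $\g_\beta$. Let $\gamma$ be the highest root, $m$ its height and $Z=\exp\g_\gamma$.

The Lie algebra of $N$ is graded by height, $\n=\n_1\oplus\dots\oplus\n_m$. Put $N_j=\exp(\n_j\oplus\dots\oplus\n_m)$. Then $[N_i,N_j]\subset N_{i+j}$ and $N_m=Z$. We identify $N_j/N_{j+1}$ with $\n_j$ and denote by $\xi:N\to\n_1$ the quotient map. The group $G$ is simple as an abstract group. We also use the following structure theory (see \cite{Kn}).

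\smallskip
\noindent(a) The algebra $\n$ is generated by $\n_1$ and its center is $\n_m$. Hence $[\n_1,s]\neq0$ for $0\ne s\in\n_j$ and $j<m$.

\noindent(b) Every line in $\g_\beta$ is spanned by a vector $e$ for which there is a Lie group homomorphism $\varphi:SL_2(\R)\to G$ with
$$\varphi(SO_2)\subset K,\quad \varphi\begin{pmatrix}1&t\\0&1\end{pmatrix}=\exp(te),\quad h_\beta(t):=\varphi\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix}\in K_0A.$$
For $t>0$ we have $h_\beta(t)\in A$ and $h_\beta(t)^\alpha=t^{\langle\alpha,\beta^\vee\rangle}$.

\noindent(c) If $2\beta\notin\Phi$, then $\g_{\pm\beta}$ generate a copy of $\mathfrak{so}(\dim\g_\beta+1,1)$, so every rotation of $\g_\beta$ is induced by an element of $K_0$. The algebras of real rank one with $\dim\g_\gamma=1$ are the $\mathfrak{su}(n,1)$.

\noindent(d) If the rank is at least two, there is $\beta\in\Delta$ with $\langle\gamma,\beta^\vee\rangle\in\{1,2\}$. The value $2$ occurs only in types $C$ and $BC$, with $\gamma=2\varepsilon_1$ and $\beta=\varepsilon_1-\varepsilon_2$.

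\noindent(e) Define positive functions $t_\beta$ on $X$ by $x\in N\prod_{\beta\in\Delta}h_\beta(t_\beta(x))\,o$. Some positive integral power of $g\mapsto t_\beta(go)$ is a quotient of two positive matrix coefficients of continuous finite-dimensional representations.
\smallskip

To see (e), let $w$ be a unit vector of highest restricted weight $\mu$ in such a representation, for a $K$-invariant Euclidean norm. Then $\|g^{-1}w\|^2=a^{-2\mu}$ for $g=nak$. These weights $\mu$ are integral on coroots and span the dual of the Lie algebra of $A$.

By P. Hall's theorem, the group algebra of a finitely generated nilpotent group is noetherian. The group algebra of a torsion-free nilpotent group is an Ore domain (see \cite{Pa}).

\begin{lemma}\label{log}
Let $t\mapsto u(t)$ be a representation of the additive group $\R$ on a vector space $E$ of characteristic zero, with $(u(t)-1)^d=0$ for all $t$. Then $u(t)=\sum_{i<d}D(t)^i/i!$, where $D$ is $\Q$-linear with commuting values. If $E\neq0$, its space of coinvariants is nonzero.
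\end{lemma}

\begin{proof}
Take $D(t)=\log u(t)$. Polarizing $D(t)^d=0$ shows that any product of $d$ values of $D$ is zero. Thus the augmentation ideal acts nilpotently.
\end{proof}

\section{Circular subgroups}

Let $\T\subset\C$ be the unit circle and fix nonzero complex numbers $b_1,\dots,b_l$. We call an additive subgroup $\Omega$ of $\C$ \emph{circular} if for each $u\in\T$ there is an index $j$ with $ub_j\in\Omega$.

\begin{lemma}\label{circ}
The only circular subgroup is $\C$.
\end{lemma}

\begin{proof}
For a subring $R\subset\C$, let $P(R)$ be the statement that $\C$ has no proper circular $R$-submodule. Below, $k$ and $k'$ are subfields of $\R$ and $i=\sqrt{-1}$.

\smallskip
\noindent\emph{Step 1. If $k'/k$ is finite, then $P(k'(i))$ implies $P(k)$.}
Let $\Omega$ be a circular $k$-subspace and fix $u\in\T$. For $y\in k'$ put $u_y=(y+i)/(y-i)\in\T$. The coordinates of $u_y$ over $k$ are rational functions of those of $y$. So each set $\{y\mid uu_yb_j\in\Omega\}$ is Zariski closed in the $k$-vector space $k'$. These sets cover $k'$, so one of them equals $k'$.

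The $u_y$ together with $1=-u_0$ form the group $\T\cap k'(i)$. Their $k$-span is therefore a field. It contains $i=u_1$ and every $y=i(u_y+1)/(u_y-1)$, so it is $k'(i)$. Hence $k'(i)ub_j\subset\Omega$ for some $j$. Thus the largest $k'(i)$-subspace of $\Omega$ is circular, and $\Omega=\C$.

\smallskip
\noindent\emph{Step 2. Let $R=\Z$, or $R=k[t]$ with $t\in\R$ transcendental over $k$. If $k'$ is the fraction field of $R$, then $P(k')$ implies $P(R)$.}
Let $\Omega\ne\C$ be a circular $R$-submodule. A nonzero cyclic submodule of $\C/\Omega$ maps onto $R/\pi$ for some prime $\pi$. Let $\hat k$ be the $\pi$-adic completion of $k'$ and $\mathcal O$ its valuation ring. As $\hat k/\mathcal O$ is an injective $R$-module, there is a nonzero $R$-linear map $\phi_0:\C\to\hat k/\mathcal O$ killing $\Omega$. The classes $\pi^n\phi_0(x/\pi^n)\in\hat k/\pi^n\mathcal O$ are compatible. They define a nonzero $k'$-linear map $\phi:\C\to\hat k$ with $\phi(\Omega)\subset\mathcal O$.

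Choose $c\in k'$ with $-2<c<2$ and $|c|_\pi>1$. We can take $1/\pi$ if $R=\Z$, and a small nonzero rational multiple of $1/\pi$ otherwise. Let $\zeta\in\T$ satisfy $\zeta+\zeta^{-1}=c$. The polynomial $T^2-cT+1$ has roots $\rho^{\pm1}\in\hat k$ with $|\rho|_\pi>1$. Put $\phi_\pm(x)=\phi(\zeta x)-\rho^{\mp1}\phi(x)$. Then
$$(\rho-\rho^{-1})\phi(\zeta^nx)=\rho^n\phi_+(x)-\rho^{-n}\phi_-(x)\quad(n\in\Z).$$
For $u\in\T$, some $j$ satisfies $\zeta^nub_j\in\Omega$ for infinitely many $n>0$. This forces $\phi_+(ub_j)=0$. So $\ker\phi_+$ is a circular $k'$-subspace and $\phi_+=0$. Negative $n$ give $\phi_-=0$ in the same way. Hence $\phi=0$, a contradiction.

\smallskip
\noindent\emph{Step 3. If $t\in\R$ is transcendental over $k$, then $P(k(t))$ implies $P(k(i))$.}
Put $\kappa=k(i)$. Let $\phi:\C\to\kappa$ be $\kappa$-linear with circular kernel. We must show that $\phi=0$. Fix a nonprincipal ultrafilter on the positive integers and let $\kappa^*$ be the ultrapower of $\kappa$. Put $s_n=n+in^2$, and let $s,\bar s\in\kappa^*$ be the classes of $(s_n)$ and $(\bar s_n)$. Then $s$ is transcendental over $\kappa$, and $1,s,\bar s,s\bar s$ are linearly independent over $\kappa$. Let $\eta(x)\in\kappa^*$ be the class of the sequence $\phi(x/(t-s_n))$. The map $\eta$ is $\kappa$-linear and
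\begin{equation}\label{eta}
\eta(tx)=s\eta(x)+\phi(x).
\end{equation}

We claim that $\ker\eta$ is circular. Put $u_n=(t-\bar s_n)/(t-s_n)\in\T$. For $n\ne n'$, partial fractions give
$$u_nu_{n'}=1+\frac{s_n-\bar s_{n'}}{s_n-s_{n'}}(u_n-1)+\frac{s_{n'}-\bar s_n}{s_{n'}-s_n}(u_{n'}-1).$$
Given $u\in\T$, there is $j$ such that $x=ub_j$ has the following property: for almost all $n$, we have $\phi(xu_nu_{n'})=0$ for almost all $n'$. Let $q_n=\phi(x(u_n-1))$, with class $q\in\kappa^*$. For almost all $n$ we get
$$(s_n-s)\phi(x)+(s_n-\bar s)q_n-(s-\bar s_n)q=0.$$
Subtracting two of these equations shows that $q=c+c'\bar s$ with $c,c'\in\kappa$. Substitute this back. The coefficient of $s\bar s$ gives $c'=0$, and then that of $\bar s$ gives $q_n=0$. Since $u_n-1=(s_n-\bar s_n)/(t-s_n)$, we have $\eta(x)=0$. This proves the claim.

By Step 2, both $P(k[t])$ and $P(k[t^{-1}])$ hold. By (\ref{eta}), $\eta^{-1}(\kappa[s])$ is a $k[t]$-module. It contains $\ker\eta$, so it is $\C$. If $\eta(x)=0$, then $s\eta(x/t)+\phi(x/t)=0$ with $\eta(x/t)\in\kappa[s]$, whence $\eta(x/t)=0$. So $\ker\eta$ is a circular $k[t^{-1}]$-module and $\eta=0$. Now (\ref{eta}) gives $\phi=0$.

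\smallskip
Finally let $k'$ be the field generated by the real and imaginary parts of the $b_j$. A circular $k'(i)$-subspace contains $\T$, which generates $\C$ additively. So $P(k'(i))$ holds. The field $k'$ is finite over a purely transcendental extension of $\Q$. Applying Steps 1 and 3 alternately we reach $P(\Q)$, and Step 2 gives $P(\Z)$.
\end{proof}

We need the following case of Roseblade's theorem \cite[Theorem D]{Ro}. Let $\Lambda$ be a free abelian group of finite rank, and let a group of automorphisms act on it so that every nonzero element has an infinite orbit. Then, over any field $L$, each nonzero invariant prime ideal of the group algebra $L\Lambda$ contains $[b]-1$ for some $b\neq0$.

The next proposition is due to Kiss and Laczkovich \cite{KL} when $L=\C$ and $\sum c_i\ne0$, in which case it says that no such $\psi$ exists.

\begin{Prop}\label{indep}
Let $L$ be a field and $\psi:(\C,+)\to L^\times$ a homomorphism. Suppose that $\sum_ic_i\psi(uz_i)=0$ for all $u\in\T$, where the $z_i$ are finitely many distinct complex numbers and the $c_i\in L$ are not all zero. Then $\psi$ is trivial.
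\end{Prop}

\begin{proof}
Let $\zeta\in\T$ satisfy $\zeta+\zeta^{-1}=1-\sqrt3$. It is an algebraic unit, and it is not a root of unity because $1+\sqrt3>2$. Put $\Lambda=\sum_i\Z[\zeta]z_i$. Let $I\subset L\Lambda$ be the ideal generated by the elements $\sum_ic_i[\zeta^nz_i]$, $n\in\Z$. The minimal primes $P_1,\dots,P_l$ over $I$ are nonzero and invariant under a positive power of $\zeta$. So $P_j$ contains $[b_j]-1$ for some $b_j\ne0$. For $u\in\T$, the algebra map $[b]\mapsto\psi(ub)$ kills $I$, hence kills some $P_j$. Thus $\ker\psi$ is circular with respect to $b_1,\dots,b_l$, and Lemma \ref{circ} applies.
\end{proof}

\section{Torsion property of proper quotients}

In this section $\F$ is arbitrary and $\mathfrak{su}(n,1)$ is allowed. Let $M$ be a nonzero proper quotient of $\F[X]$ and let $v\in M$ be the image of $o$. Choose an element $\sum_{i=1}^rc_ix_i$ of the kernel with distinct $x_i$, nonzero $c_i$ and $x_1=o$. Since $M\neq0$, we have $r\geq2$. For $k\in K$ write
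$$kx_i=b_i(k)o,\qquad b_i(k)=n_i(k)a_i(k)\in NA.$$

We arrange translates of this relation on a grid. Let $J=r^3$ and $Y=\{1,\dots,r\}^J$. A \emph{line} in direction $j$ is a subset of $Y$ obtained by fixing all coordinates but the $j$-th. Let $(k_1,\dots,k_J)\in K^J$. For a point $y$ on a line $\ell$ in direction $j$, put
$$a_y=\prod_la_{y_l}(k_l),\quad a_\ell=\prod_{l\ne j}a_{y_l}(k_l),\quad n(\ell,y)=a_\ell\,n_{y_j}(k_j)\,a_\ell^{-1},\quad w_y=a_yv.$$
Note that $w_{(1,\dots,1)}=v$. Applying $a_\ell k_j$ to the relation gives
\begin{equation}\label{line}
\sum_{y\in\ell}c_{y_j}n(\ell,y)w_y=0.
\end{equation}
Join any two distinct points $y,y'$ of a line in direction $j$ by an edge, and give it the \emph{color} $\{y_j,y'_j\}$. The \emph{gain} of the oriented edge from $y$ to $y'$ on $\ell$ is $\xi(n(\ell,y'))-\xi(n(\ell,y))$. For an oriented cycle $C$ without repeated vertices, let $\xi(C)\in\n_1$ be the sum of the gains of its edges. It is a real analytic function on $K^J$.

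\begin{lemma}\label{cycle}
If all edges of $C$ have the same color and $\lambda$ is a nonzero real linear form on $\n_1$, then $\lambda(\xi(C))$ is not constant on $K^J$.
\end{lemma}

\begin{proof}
Let the color be $\{i,i'\}$ and put $x=b_i(1)^{-1}x_{i'}\ne o$. By the Iwasawa decomposition, $k\mapsto b_i(k)^{-1}kb_i(1)$ is a bijection of $K$. Hence $b_i(k)^{-1}b_{i'}(k)o$ runs over the whole orbit $Kx$.

Choose $\beta\in\Delta$, and $e\in\g_\beta$ and $\varphi$ as in (b), with $\lambda(e)\neq0$. The Weyl group acts irreducibly, so $Kx$ contains a point $a'o$ with $a'\in A$ and $a'^\beta\ne1$. Write $a'=h_\beta(\sqrt{a'^\beta})a_0$. Then $a_0^\beta=1$, so $a_0$ centralizes the image of $\varphi$. Therefore $\varphi(SO_2)a'o$ consists of the points $\exp(se)h_\beta(\sqrt t)a_0o$, where $(s,t)$ runs over a circle $S$ in the upper half-plane passing through $(0,a'^\beta)$.

Given $(s_j,t_j)\in S$ for $1\le j\le J$, we can thus choose $k_j$ with
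$$b_{i'}(k_j)=b_i(k_j)\exp(s_je)h_\beta(\sqrt{t_j})a_0.$$
Consider an edge of $C$ in direction $j$, and let $y$ be its endpoint with $y_j=i$. Its gain is
$$\pm a_y^\beta s_je=\pm a_{y^*}^\beta\Big(s_j\prod_{l:\,y_l=i'}t_l\Big)e,$$
where $y^*$ is obtained from $y$ by replacing each $i'$ with $i$. The point $y^*$ is the same for all vertices of $C$, and distinct edges give distinct monomials. These monomials are linearly independent on $S^J$, because $1,s,t$ are linearly independent on $S$. So $\lambda(\xi(C))$ takes a nonzero value. It vanishes when all $s_j=0$.
\end{proof}

The next lemma is a statement of the kind introduced by Bieri and Strebel \cite{BS}.

\begin{lemma}\label{positive}
Let $\lambda$ be a nonzero real linear form on $\n_1$ and $E\subset\R$ a countable $\Q$-subspace. There is a $\Q$-linear map $\tau:\R\to\Q$ vanishing on $E$ such that $v$ is an $\F$-linear combination of vectors $nv$ with $n\in N$ and $\tau\lambda\xi(n)>0$.
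\end{lemma}

\begin{proof}
The level sets of a nonconstant analytic function on the connected manifold $K^J$ have measure zero. By Lemma \ref{cycle} we can fix $(k_1,\dots,k_J)$ with $\lambda(\xi(C))\notin E$ for each of the finitely many monochromatic cycles $C$. Choose $\tau$ vanishing on $E$ and on none of these numbers, and put $\theta=\tau\lambda\xi$. Let $\Lambda$ be the group generated by all $n(\ell,y)$. Rescaling $\tau$, we may assume that $\theta(\Lambda)=\Z$.

Let $R_q\subset\F\Lambda$ be the span of the elements of $\Lambda$ with $\theta\ge q$, and put $L_q=\sum_yR_qw_y$. For $w\in\bigcup_qL_q$ define $\nu(w)=\sup\{q\mid w\in L_q\}$. Then $\nu(nw)=\theta(n)+\nu(w)$ for $n\in\Lambda$.

Suppose that $Y'=\{y\mid\nu(w_y)<\infty\}$ is nonempty. On a line $\ell$ meeting $Y'$, the least value of $\nu$ among the terms of (\ref{line}) is attained at least twice. So $\ell$ contains an edge $\{y,y'\}\subset Y'$ with
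$$\theta(n(\ell,y'))-\theta(n(\ell,y))=\nu(w_y)-\nu(w_{y'}).$$
At least $J|Y'|/r=r^2|Y'|$ lines meet $Y'$, and there are fewer than $r^2$ colors. Hence at least $|Y'|$ of these edges have the same color, and they contain a cycle $C$. Summing along it gives $\tau\lambda(\xi(C))=0$, a contradiction.

So $Y'$ is empty, and $L_q=L_0$ for all $q\in\Z$. The ring $R_0$ is a skew polynomial ring over the group algebra of the finitely generated nilpotent group $\Lambda\cap\ker\theta$. It is therefore noetherian, and the chain $R_0v\subset R_{-1}v\subset\cdots$ in $L_0$ stabilizes. Multiplying $R_{-q-1}v=R_{-q}v$ by an element with $\theta=q+1$, we get $v\in R_1v$.
\end{proof}

We now descend the central series of $N$. The use of crossed products over a division ring to study modules for nilpotent groups follows Brookes and Groves \cite{BG}.

\begin{Prop}\label{torsion}
The vector $v$ is annihilated by a nonzero element of $\F Z$.
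\end{Prop}

\begin{proof}
By Lemma \ref{positive}, $v$ has a nonzero annihilator in $\F N$. Let $j$ be maximal such that it has a nonzero annihilator in $\F N_j$, and suppose that $j<m$. Choose a finitely generated subgroup $Q\subset\n_j$ of least rank such that $v$ has a nonzero annihilator in $\F H'$, where $H'\subset N_j$ is the preimage of $Q$. Then $Q\ne0$. Write $Q=Q_1\oplus\Z\bar z$, where $\bar z$ is the image of some $z\in H'$, and let $H$ be the preimage of $Q_1$. Both $H$ and $H'$ are normal in $N$.

Let $D$ be the division ring of fractions of $\F H$. The group $N$ acts semilinearly on $D\otimes_{\F H}M$. By minimality of the rank, $v$ has nonzero image there, which we again call $v$. This space is a module over the skew Laurent ring $R=\bigoplus_{q\in\Z}Dz^q$, and $N$ normalizes $R$. A nonzero element of $R$ kills $v$, so $0<\dim_DRv<\infty$.

Let $E_0\subset\n_{j+1}$ be the $\Q$-span of $[Q,Q]$ if $j=1$, and zero otherwise. Let $\Gamma$ be the quotient of $H'$ by the preimage of $E_0$ in $N_{j+1}$. It is abelian, and we write it additively. There is an exact sequence
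$$0\longrightarrow\n_{j+1}/E_0\longrightarrow\Gamma\overset{p}{\longrightarrow}Q\longrightarrow0,$$
and $N$ acts on $\Gamma$ by $n\cdot x=x+[\xi(n),p(x)]$. Order the two outer groups and give $\Gamma$ the lexicographic order in which $\ker p$ is convex. This order is $N$-invariant. For $0\ne f\in\F H$, let $\val(f)\in\Gamma$ be the least image of an element of its support. Since $\F H$ is a domain, $\val$ extends to an $N$-equivariant homomorphism $D^\times\to\Gamma$. Its values lie in $p^{-1}(Q_1)$.

Let $S$ be an $R$-module of finite dimension $q>0$ over $D$. For $x\in H'$, take the matrix of $x$ in a basis of $S$, and let $\delta_S(x)$ be the value of $\val$ on its Dieudonn\'e determinant. As $H'$ acts trivially on $\Gamma$, this does not depend on the basis and $\delta_S:H'\to\Gamma$ is a homomorphism. Writing $x_\Gamma$ for the image of $x$, we have $\delta_S(x)=qx_\Gamma$ for $x\in H$. Hence
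$$\kappa(S)=qz_\Gamma-\delta_S(z)$$
is unchanged when $z$ is replaced with another element of $zH$. Also $p(\kappa(S))\neq0$, since it is congruent to $q\bar z$ modulo $Q_1$. If $S$ is a subquotient of $Rv$ and $n\in N$, then $nS$ is a subquotient of $nRv=Rnv$. Because $nzn^{-1}\in zH$, transport of structure gives
\begin{equation}\label{twist}
\kappa(nS)=n\cdot\kappa(S)=\kappa(S)+[\xi(n),p(\kappa(S))].
\end{equation}

Fix a composition factor $S_0$ of $Rv$ and put $s=p(\kappa(S_0))$. By (a), there is a real linear form $\mu$ on $\n_{j+1}$ such that $\lambda=\mu([\,\cdot\,,s])$ is nonzero on $\n_1$. Apply Lemma \ref{positive} with $E=\mu(E_0)$. We obtain $\tau$ and finitely many $n_i\in N$ with
$$Rv\subset\sum_in_iRv,\qquad\tau\mu([\xi(n_i),s])>0.$$
Among the composition factors $S$ of $Rv$ with $p(\kappa(S))=s$, choose one for which $\tau\mu(\kappa(S)-\kappa(S_0))$ is least. By the inclusion above, $S\cong n_iS'$ for some $i$ and some composition factor $S'$ of $Rv$. By (\ref{twist}), we have $p(\kappa(S'))=s$, and $S'$ gives a smaller value. This contradiction shows that $j=m$.
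\end{proof}

\section{Proof of the main theorem}

We keep $M$ and $v$ as in Section 4, and now exclude $\mathfrak{su}(n,1)$.

\begin{lemma}\label{plane}
Let $\vv=\Pi\oplus\vv_0$ be an abelian subalgebra of $\n$, where $\Pi$ is a Euclidean plane. Suppose that every rotation of $\Pi$, extended by the identity on $\vv_0$, is induced by an element of $K$. Suppose also that $v$ is killed by a nonzero element $\sum_ic_i\exp z_i$, where the $z_i\in\vv$ have distinct projections to $\Pi$. Then there is $d$ such that $(\exp x-1)^dv=0$ for all $x\in\Pi$.
\end{lemma}

\begin{proof}
Identify $\Pi$ with $\C$ and write $z_i=z_i'+z_i''$ according to the decomposition. Let $I$ be the annihilator of $v$ in the commutative group algebra of $\exp\vv$. A prime ideal containing $I$ gives a character $\psi$ of $\vv$ with values in a field. Since $K$ fixes $v$, we have $\sum_ic_i\psi(z_i'')\psi(uz_i')=0$ for all $u\in\T$. By Proposition \ref{indep}, $\psi$ is trivial on $\Pi$. So $\exp x-1$ is nilpotent modulo $I$ for each $x\in\Pi$. By rotation, one exponent $d_0$ works for all unit vectors. Every element of $\Pi$ is an integer multiple of a sum of two unit vectors, so $d=2d_0$ works for all of $\Pi$.
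\end{proof}

\begin{lemma}\label{long}
There is $d$ such that $(z-1)^dM=0$ for all $z\in Z$.
\end{lemma}

\begin{proof}
As $B$ normalizes $Z$ and $M=\F Bv$, it suffices to find $d$ with $(z-1)^dv=0$ for all $z\in Z$. By Proposition \ref{torsion}, $v$ is killed by a nonzero element $\sum_ic_i\exp z_i$ with distinct $z_i\in\g_\gamma$.

If $\dim\g_\gamma\ge2$, take $\vv=\g_\gamma$ and a plane $\Pi$ to which the $z_i$ have distinct orthogonal projections. By (c), Lemma \ref{plane} applies and every vector of $\g_\gamma$ is $K$-conjugate to one in $\Pi$. This settles that case.

Let $\dim\g_\gamma=1$. Then the rank is at least two. Take $\beta$ as in (d), and $e$ and $\varphi$ as in (b). The $SL_2(\R)$-module $\vv$ generated by $\g_\gamma$ is irreducible of dimension $\langle\gamma,\beta^\vee\rangle+1$. It is an abelian subalgebra of $\n$, since no $2\gamma-q\beta$ is a root. If $\dim\vv=2$, apply Lemma \ref{plane} with $\Pi=\vv$.

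If $\dim\vv=3$, identify $\vv$ with the symmetric $2\times2$ matrices. Let $\Pi$ consist of those of trace zero and $\vv_0$ of the scalars. The line $\g_\gamma$ projects injectively to $\Pi$, so Lemma \ref{plane} gives an exponent $d$ for $\Pi$. The plane $\Pi$ contains the line $\vv\cap\g_{\gamma-\beta}$. By (d), $\gamma-\beta$ is Weyl conjugate to $\beta$ and $2\beta\notin\Phi$. So by (c), $e$ is $K$-conjugate to a vector of $\Pi$. Put $u=\exp e$. Then $(u-1)^dv=0$, and hence
$$v\in\sum_{q=1}^d\F u^qv.$$
For $q\ge1$ the plane $\Pi$ is not stable under $u^q$, because $SO_2$ and a nontrivial unipotent element generate a Zariski dense subgroup of $SL_2$. Thus any $x\in\vv$ can be written as $x_q+y_q$ with $x_q\in\Pi$ and $y_q\in\Ad(u^q)\Pi$. Now $(\exp y_q-1)^d$ kills $u^qv$. Therefore, in the group algebra of $\exp\vv$ modulo the annihilator of $v$,
$$\prod_{q=1}^d(\exp y_q-1)^d=0,\qquad(\exp x_q-1)^d=0\quad(1\le q\le d).$$
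By the first relation, $(\exp x-1)^{d^2}$ lies in the ideal generated by the $\exp x_q-1$. By the others, the $d^2$-th power of this ideal is zero. So the exponent $d^4$ works for all $x\in\vv$.
\end{proof}

Suppose first that $\operatorname{char}\F=p>0$. If $p^q\geq d$, then $z^{p^q}$ acts trivially on $M$ for all $z\in Z$. Since $Z$ is divisible, it acts trivially, and so does the simple group $G$. Thus every nonzero submodule of $\F[X]$ contains $\F[X]^0$. This proves Theorem \ref{main} (a).

\medskip
From now on let $\operatorname{char}\F=0$. Lemma \ref{long} applies to every conjugate of $Z$, hence to all roots of maximal length. Let $\beta$ be any other root and $y\in\g_\beta$. There is a root $\gamma'$ of maximal length with $\langle\beta,\gamma'^\vee\rangle=1$. Let $u^\pm(t)$ be the images of the upper and lower elementary matrices under a homomorphism $\varphi$ attached to $\gamma'$. Then $h_{\gamma'}(t)$ is $u^+(t)u^-(-t^{-1})u^+(t)$ times a fixed element, and
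$$(\exp y)^q=h_{\gamma'}(q)(\exp y)h_{\gamma'}(q^{-1})\quad(q=1,2,\dots).$$
By Lemma \ref{log}, the action of the right side on $M$ is a Laurent polynomial in $q$ with exponents in $[-4d,4d]$. So the operator $\exp y$ is algebraic of degree at most $8d+1$. It is invertible and conjugate to all its positive powers, so $1$ is its only eigenvalue.

Choose a basis $e_1,\dots,e_l$ of $\n$ consisting of root vectors in order of decreasing height. We have $\exp y=\prod_i\exp(p_i(y)e_i)$ for $y\in\n$, where the $p_i$ are real polynomials. Lemma \ref{log} now gives an integer $d'$ with the following property.

\smallskip
\noindent$(*)$ On each finite-dimensional $\Q$-subspace of $\n$, the action of $\exp y$ on $M$ is a polynomial in $y$ of degree at most $d'$.
\smallskip

\noindent In particular $(u-1)^{d'+1}M=0$ for all unipotent $u\in G$. By conjugation, $(*)$ also holds for the Lie algebra $\bar\n$ of $\bar N$. The rest of Theorem \ref{main} (b) follows from the next lemma, by mapping $M$ to the dual of $LGf$.

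\begin{lemma}\label{wave}
There are a field $L\supset\F$, finitely many field embeddings $\sigma_i:\R\to L$ and simple roots $\beta_i$ such that the function
$$f(x)=\prod_i\sigma_i(t_{\beta_i}(x))^{-1}$$
on $X$ belongs to $\operatorname{Hom}_\F(M,L)$ and $\dim_LLGf<\infty$. If $\F$ is a countable subfield of $\C$, we can take $L=\C$.
\end{lemma}

\begin{proof}
Take coinvariants under $\exp\R e_1,\dots,\exp\R e_l$ in turn. By Lemma \ref{log}, the space $M_N$ is nonzero. It is a cyclic $\F A$-module, so it has a quotient which is a field. Embed this field in an algebraically closed field $L$. If $\F\subset\C$ is countable, the quotient has at most the cardinality of the continuum and we can take $L=\C$. We obtain $f\in\operatorname{Hom}_\F(M,L)$ with $f(nao)=\chi(a)$ for a character $\chi$ of $A$. The vector $f$ is fixed by $K_0N$, and $af=\chi(a)^{-1}f$.

Fix $\beta\in\Delta$ and a corresponding $\varphi$, with $u^\pm(t)$ defined as above. Write $h_\beta(t)f=\chi_\beta(t)f$ and $w=\varphi\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. For $t\ne0$ we have $u^-(t)=u^+(t^{-1})wh_\beta(t)u^+(t^{-1})$. Consider the $u^+(\R)$-coinvariants of the $L$-span of $\varphi(SL_2(\R))f$. This space is nonzero, it is spanned by $f$ and $wf$, and in it
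$$u^-(t)f=\chi_\beta(t)wf\quad(t\neq0).$$
Since $f$ is a combination of $u^-(1)f,\dots,u^-(d'+1)f$, the class of $wf$ is nonzero. By Lemma \ref{log}, $\chi_\beta(t)=\sum_qP_q(t,\dots,t)$ for finitely many $\Q$-multilinear maps $P_q:\R^q\to L$. Comparing powers of the positive integer $n$ in $\chi_\beta(nt)=\chi_\beta(n)\chi_\beta(t)$ shows that $\chi_\beta$ is a multiple of a single term, of degree $q$ say.

We use the standard description of multiplicative polynomial maps (see \cite{Rb}). The assignment $t^{\otimes q}\mapsto\chi_\beta(t)$ extends $\Q$-linearly to the ring of symmetric tensors in $\R\otimes_\Q\dots\otimes_\Q\R$. This ring is spanned by the $t^{\otimes q}$, so the extension is a ring homomorphism. The full tensor power is integral over it, so the homomorphism extends further. Hence $\chi_\beta$ is a product of $q$ field embeddings. This gives the formula for $f$.

Let $y_1,\dots,y_l$ be real linear coordinates on $\bar\n$. Let $V\subset\bar\n$ be a finite-dimensional $\Q$-subspace and $\mathcal P$ the ring of $L$-valued polynomial functions on $V$. Let $\mathcal P_0$ be the $L$-subalgebra generated by the linear forms $\sigma_i(y_j)$. For $x\in X$, the function $F_x(y)=f(\exp(-y)x)$ lies in $\mathcal P$ and has degree at most $d'$, by $(*)$. By (e), some positive power of $F_x$ is a quotient of two elements of $\mathcal P_0$. After a linear change of variables, $\mathcal P_0$ is generated by some of the variables of $\mathcal P$. Comparing degrees in the other variables gives $F_x\in\mathcal P_0$.

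Thus $y\mapsto(\exp y)f$ is a polynomial on $V$ of degree at most $d'$ in the forms $\sigma_i(y_j)$. The dimension of the span of its values is bounded independently of $V$, so $L\bar Nf$ is finite-dimensional. Finitely many left translates of $\bar NK_0AN$ cover $G$. Hence $LGf$ is finite-dimensional.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\F=\Q(c_1,\dots,c_r)$ and let $M$ be the quotient of $\F[X]$ by the submodule generated by $\sum c_ix_i$. The solutions form the space $\operatorname{Hom}_\F(M,\C)$, and we may assume that $M\ne0$. For a solution $f$, a unipotent $u$ and $x\in X$, the sequence $f(u^qx)$ is a polynomial in $q$. So a bounded solution is invariant under the unipotent elements, which generate $G$. The second assertion follows from Lemma \ref{wave} with $L=\C$.
\end{proof}

\begin{example}\label{ex1}
Realize real hyperbolic $n$-space, $n\ge2$, as the set of $x\in\R^{n+1}$ with $x_0^2-x_1^2-\dots-x_n^2=1$ and $x_0>0$. Put
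$$p(t)=\tfrac12(t+t^{-1},\,t-t^{-1},\,0,\dots,0),\qquad a=\sqrt{2+\sqrt2},\qquad b=\sqrt{2-\sqrt2}.$$
There is an automorphism $\sigma$ of $\C$ with $\sigma(a)=b$. It negates $\sqrt2=ab$, so $\sigma(b)=-a$. Let $S$ consist of the four collinear points $p(a^{\pm1})$, $p(b^{\pm1})$. Writing $x\wedge y=x\otimes y-y\otimes x$, we have
$$\sum_{x\in S}x\otimes\sigma(x)=p(a)\wedge p(b)+p(a^{-1})\wedge p(b^{-1})=0.$$
Apply $g\otimes\sigma(g)$ to this identity, for an isometry $g$. It shows that the nowhere vanishing function $f(x)=x_0\sigma(x_0)$ sums to zero over every congruent copy of $S$.
\end{example}

\begin{example}\label{ex2}
Let $X=SL_n(\R)/SO_n$ with $n\ge3$. Suppose that all $x_i$ lie in $SL_n(\Q)o$ and all $c_i$ are positive. We show that (\ref{pomp}) has only the zero solution.

Otherwise it has a complex solution $f$ as in Lemma \ref{wave}. Here $t_\beta(go)^{-2}$ is a principal minor of $gg^{T}$. So for rational $g$, the value $f(go)^2$ is given by a polynomial which is positive on $SL_n(\R)$. By $(*)$, on the rational points of $\bar N$ the function $f(\bar no)$ is itself a polynomial. Its square is positive on the connected group $\bar N$ and its value at the identity is $1$, so it is positive. If $g=n'ka\bar n\in NK_0A\bar N$ is rational, so are its factors, and $f(go)=\chi(a)f(\bar no)>0$. Some rational $g$ moves representatives of all the $x_i$ into this Zariski open set. Then $\sum_ic_if(gx_i)>0$, a contradiction.
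\end{example}

\end{document}
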